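\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[defi]{Remark}
\newtheorem{ex}[defi]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[Automorphisms, regular functions and uniruled varieties]
{On automorphisms, regular functions and uniruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14R10, 14J50, 14E07, 14G17}

\begin{document}

\begin{abstract}
Jelonek proved that in characteristic zero a quasi-affine variety with
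infinitely many automorphisms is uniruled. We remove the assumption of
quasi-affineness: any variety $X$ whose automorphisms act on $\K[X]$
through an infinite group is uniruled. We also prove Jelonek's theorem
in positive characteristic for varieties with local uniformization, in
particular for all varieties of dimension at most three.
\end{abstract}

\maketitle

\section{Introduction.}

A projective variety can have many automorphisms and no rational
curves, as abelian varieties show. The presence of regular functions
changes the situation. Jelonek \cite{jel} proved that if $X$ is a
quasi-affine variety over an algebraically closed field of
characteristic zero and $\Aut(X)$ is infinite, then $X$ is uniruled.
His proof needs a big divisor at infinity, a canonical resolution of
singularities and the minimal model program. Here we study the two
assumptions of this theorem: quasi-affineness and characteristic zero.

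The first one can be removed completely, provided that we count
automorphisms by their action on the ring $\K[X]$ of regular functions.

\begin{theo}\label{A}
Let $X$ be an arbitrary variety over an algebraically closed field $\K$
of characteristic zero. If the image of $\Aut(X)$ in $\Aut(\K[X])$ is
infinite, then $X$ is uniruled.
\end{theo}

Thus one regular function with an infinite orbit already forces $X$ to
be uniruled. If $X$ is quasi-affine, then $\Aut(X)$ acts faithfully on
$\K[X]$ and we recover Jelonek's theorem. In general one has to pass to
the image: the product of an abelian variety and a non-rational affine
curve is not uniruled.

The second assumption can be replaced by the weakest form of local
uniformization (Definition \ref{lu}). At the same time automorphisms
can be replaced by dominant morphisms from any fixed variety.

\begin{theo}\label{B}
Let $X$ be a uniformizable quasi-affine variety over an algebraically
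closed field of any characteristic. If for some variety $W$ there are
infinitely many separable dominant morphisms $W\to X$, then $X$ is
uniruled.
\end{theo}

\begin{cor}\label{Cor}
Let $X$ be a quasi-affine variety over an algebraically closed field
$\K$ of any characteristic and let $G\subset\Aut(X)$ be an infinite
subgroup. Then $X$ is uniruled in each of the following cases:

1) $\dim X\le 3$,

2) $X$ is birational to a smooth complete variety,

3) the field $\K(X)^G$ has transcendence degree at least $\dim X-3$.
\end{cor}

In dimension at least three ``uniruled'' cannot be replaced by
``ruled'' (Example \ref{markov}). One would like to have Theorem
\ref{A} in every characteristic with no further assumption, and we do
not prove this. In positive characteristic we need local
uniformization. Moreover, for varieties which are not quasi-affine we
treat there only one automorphism at a time, and we need a smooth
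projective model (Remark \ref{charp}).

Let us describe the closest earlier results. In characteristic zero
Theorem \ref{B} follows from \cite{bdpp} and Tsushima's finiteness
theorem \cite{tsu}, so its new content is in positive characteristic.
There, finiteness of separable dominant maps is known for targets of
general type \cite{dm}. Our proof applies Mori's bend-and-break on a
non-separated smooth model.

The use of local fields in the proof of Theorem \ref{A} comes from Lo
Bianco \cite{lb}, who studied one birational transformation of a
complex manifold of non-negative Kodaira dimension. We replace his
invariant measure by an estimate which needs only a pseudo-effective
canonical divisor. The passage from elements to groups uses
quasi-minimal models \cite{ps}, as in \cite{jel} and \cite{jx}. Another
approach to Theorem \ref{A} would go through log pluricanonical
representations \cite{fg} and log abundance, recently announced in
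\cite{oai}. We use neither.

\section{Terminology.}

The ground field $\K$ is algebraically closed. Varieties are reduced,
irreducible and separated, and $X$ is always a variety of dimension
$n>0$. Its field of rational functions is $\K(X)$ and its group of
birational transformations is $\Bir(X)$. A dominant morphism $W\to X$
is separable if its differential is surjective at a general point.

We call $X$ uniruled if there is a dominant rational map
$Z\times\PP^1\dashrightarrow X$ with $\dim Z=n-1$, and ruled if this
map can be chosen birational. Uniruledness is a birational property,
and it is not changed by passing to a larger algebraically closed
field. If $\K$ is uncountable, then the rational curves on a
non-uniruled projective variety lie in a countable union of proper
closed subsets (see \cite[IV.1]{kol}).

\begin{defi}\label{lu}
We say that $X$ is uniformizable if every valuation ring of $\K(X)$
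containing $\K$ contains the coordinate ring of a smooth affine variety
with function field $\K(X)$.
\end{defi}

This property is birational and is preserved by extension of $\K$. It
holds if $X$ is birational to a smooth complete variety. Hence it holds
in characteristic zero \cite{hir} and for $n\le3$ \cite{cp}. The space
of valuations is quasi-compact \cite[VI, \S17]{zs}, so finitely many
smooth affine varieties suffice in Definition \ref{lu}.

A rational $m$-canonical form on $X$ is an element of
$(\Omega^n_{\K(X)/\K})^{\otimes m}$. The canonical divisor of a smooth
projective non-uniruled variety is pseudo-effective. This is
\cite{bdpp} in characteristic zero; in general it follows from
\cite{mm} and \cite[Theorem 2.22]{fl}.

\section{Smooth hulls.}

Local uniformization does not directly give a smooth complete model.
The following substitute is enough for us.

\begin{defi}
A smooth hull of $X$ is an irreducible smooth $\K$-scheme $M$ of finite
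type, not necessarily separated, with function field $\K(X)$, such that
every valuation ring of $\K(X)$ containing $\K$ dominates the local
ring of some point of $M$.
\end{defi}

\begin{lem}\label{lift}
Let $M$ be a smooth hull of $X$ and let $Z$ be a normal variety. Every
dominant rational map $Z\dashrightarrow X$ is represented by a morphism
$Z^\circ\to M$, where $Z^\circ\subset Z$ is open and its complement has
codimension at least two.
\end{lem}

\begin{proof}
Represent the map by a morphism $Z_0\to M$ on a dense open set. Let
$E_1,\dots,E_s$ be the prime divisors in $Z\setminus Z_0$. The
valuation ring $\OO_{Z,E_i}\cap\K(X)$ dominates a point of $M$. Hence
the map is also represented by a morphism on a neighborhood $Z_i$ of
the generic point of $E_i$. Shrink $Z_i$ so that it meets no other
$E_j$, the set $Z_i\setminus E_i$ lies in $Z_0$, and the two morphisms
agree on this set. Then the morphisms glue on $Z_0\cup\dots\cup Z_s$.
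\end{proof}

\begin{pr}\label{hull}
Let $\K$ be uncountable and let $X$ be uniformizable and not uniruled.
Then there are a smooth hull $M$ of $X$ and a countable union $\Sigma$
of proper closed subsets of $M$ with the following property. If $C$ is
a smooth projective curve and $f:C\to M$ is a morphism with
$f(C)\not\subset\Sigma$, then $\deg f^*K_M\ge0$.
\end{pr}

\begin{proof}
In characteristic zero let $M$ be a smooth projective model. By
\cite{mm} there is a rational curve through every point of a curve of
negative canonical degree, and the claim follows.

Let the characteristic be positive. Take smooth affine varieties
$U_1,\dots,U_r$ which suffice for Definition \ref{lu}, and a dense
affine open subset $U_0$ common to all of them. Gluing the $U_i$ along
$U_0$ gives a smooth hull $M$. Let $Y$ be a projective completion of
$U_0$. Choose $\Sigma$ containing $M\setminus U_0$ and all points of
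$U_0$ which lie on rational curves in $Y$.

Suppose that $\deg f^*T_M>0$ and $f(c)\notin\Sigma$ for some $c\in C$.
Let $g$ be the genus of $C$. Composing $f$ with a power of the
$\K$-linear Frobenius morphism, which does not change the genus, we can
assume that
$$\deg f^*T_M>(n+r)g.$$

To deform $f$ we pass to a separated scheme (torsors of a similar kind
are used in \cite{ct} for another purpose). Since $U_0$ is affine,
$\Delta_i=M\setminus U_i$ is a divisor, possibly empty. Let $Q\to M$ be
the $\mathbb G_m^r$-torsor associated with the line bundles
$\OO(\Delta_i)$. Their canonical sections become regular functions
$s_i$ on $Q$. The sets $\{s_i\ne0\}$ are the preimages of the $U_i$, so
they are affine and cover $Q$. Hence $Q$ is quasi-affine.

Now let $N\to C\times M$ be the $\mathbb G_m^r$-torsor associated with
the bundles $f^*\OO(-\Delta_i)\boxtimes\OO(\Delta_i)$. Locally over $C$
it is a product with $Q$. Thus $N\to C$ is smooth and quasi-affine, and
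$N$ is quasi-projective. The torsor is trivial along the graph of $f$,
so $f$ lifts to a section $\sigma:C\to N$. The bundle $\sigma^*T_{N/C}$
is an extension of $f^*T_M$ by $\OO_C^r$. By \cite[II.1.7]{kol}, the
scheme of sections of $N\to C$ with value $\sigma(c)$ at $c$ has
dimension at least
$$\chi(C,\sigma^*T_{N/C}(-c))=\deg f^*T_M-(n+r)g>0.$$

Two such sections with the same projection to $M$ differ by a morphism
$C\to\mathbb G_m^r$ with value $1$ at $c$, so they coincide. Moreover,
a rational map $C\dashrightarrow U_0$ has only finitely many extensions
$C\to M$, because at each missing point an extension is determined by
the choice of a chart. We therefore obtain a smooth connected curve $T$
and a non-constant family of maps $C\times T\dashrightarrow Y$ which
sends $\{c\}\times T$ to $f(c)$. After removing finitely many points of
$T$ this family is a morphism. By bend-and-break
\cite[Corollary 1.7]{km}, $Y$ contains a rational curve through $f(c)$.
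This contradicts the choice of $\Sigma$.
\end{proof}

\section{Morphisms into a non-uniruled variety.}

Let $E$ be a prime divisor on a normal variety $Z$. The module
$\Omega^n_{Z,E}$ is free over the discrete valuation ring $\OO_{Z,E}$.
For a non-zero rational $n$-form $\theta$ on $Z$ we denote by
$\ord_E\theta$ the least order of its coordinates in a basis of this
module. We start with a version of the standard bound for a log
canonical threshold in terms of the multiplicity.

\begin{lem}\label{local}
Let $\K(X)\subset\K(Z)$ be a separable extension. Let $R$ be a local
ring of a smooth variety with function field $\K(X)$, and assume that
$\OO_{Z,E}$ dominates $R$. Let $\eta$ generate $\Omega^n_R$ and let
$q\in R$ have multiplicity at most $\mu$. Then
$$\ord_Eq\le\mu(\ord_E\eta+1).$$
\end{lem}

\begin{proof}
By separability $\ord_E\eta$ is a non-negative integer, and we use
induction on it. Put $c=\dim R$ and let $a\le\mu$ be the multiplicity
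of $q$. If $c=0$, then $q$ is a unit. If $c=1$ and $t$ is a uniformizer
of $R$, then $q/t^a$ is a unit and $dt$ is part of a basis of
$\Omega^1_R$. Hence $\ord_E\eta\ge\ord_Et-1$, which gives the claim.

Let $c\ge2$. Blow up the maximal ideal of $R$, and let $R'$ be the
local ring of the blow-up dominated by $\OO_{Z,E}$. If $t$ is a local
equation of the exceptional divisor, then $\ord_Et>0$ and
$\eta'=\eta/t^{c-1}$ generates $\Omega^n_{R'}$. The restriction of
$q'=q/t^a$ to the exceptional divisor is given by a non-zero form of
degree $a$. So $q'$ has multiplicity at most $a$. By induction
$$\ord_Eq\le\mu(\ord_E\eta'+1)+a\ord_Et\le\mu(\ord_E\eta+1).$$
\end{proof}

\begin{pr}\label{bounded}
Let $X$ be uniformizable and not uniruled, let $h\in\K[X]$ and let $W$
be a variety. Then the functions $\phi^*h$, where $\phi$ runs over all
separable dominant morphisms $W\to X$, span a finite dimensional vector
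space.
\end{pr}

\begin{proof}
We can assume that $\K$ is uncountable and that $W$ is smooth and
affine of dimension $d$. Let $Z$ be a normal projective completion of
$W$ and let $D=Z\setminus W$, considered as a reduced divisor. Degrees
of divisors on $Z$ are taken in a fixed projective embedding. Choose a
basis $\partial_1,\dots,\partial_d$ of the derivations of $\K(Z)$. Let
$B$ be an effective divisor which bounds the poles of all the
$n$-vectors
$\partial_I=\partial_{i_1}\wedge\dots\wedge\partial_{i_n}$.

If $\theta$ is a non-zero rational $n$-form on $Z$, then some function
$\langle\theta,\partial_I\rangle$ is non-zero. Its divisor has degree
zero, so
\begin{equation}\label{e1}
\sum_E\ord_E\theta\cdot\deg E\le\deg B.
\end{equation}

Take $M$ and $\Sigma$ from Proposition \ref{hull}. Let $\omega$ be a
non-zero rational $n$-form on $M$ and put $K_M=\dv\omega$. Let $P$ be
the divisor of poles of $h$ on $M$, and let $\mu\ge1$ bound the
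multiplicity of $P$ at all points of $M$. None of these data depends on
$\phi$.

By Lemma \ref{lift} we can regard $\phi$ as a morphism $Z^\circ\to M$,
with $Z^\circ$ smooth. Let $E\subset Z$ be a prime divisor and let
$\eta$ generate $\Omega^n_M$ at the image of its generic point. Then
$$\ord_E\phi^*\omega=\ord_E\phi^*K_M+\ord_E\eta,\qquad
\ord_E\eta\ge0.$$
If $\phi^*h$ has a pole of order $a>0$ along $E$, then $E\subset D$ and
$a\le\ord_E\phi^*P$. Lemma \ref{local} gives $\ord_E\eta\ge a/\mu-1$.
Summing over $E$ and using (\ref{e1}) we get
$$\deg\phi^*K_M\le\deg B+\deg D-\frac1\mu\deg(\phi^*h)_\infty.$$

A very general intersection of $d-1$ hyperplane sections of $Z$ is a
smooth projective curve in $Z^\circ$ whose image is not contained in
$\Sigma$. Hence the left hand side is non-negative. The divisors
$(\phi^*h)_\infty$ are therefore supported on $D$ and have bounded
degree. So all the functions $\phi^*h$ lie in one space
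$H^0(Z,\OO(kD))$.
\end{proof}

\begin{pr}\label{rigid}
Let $X$ be uniformizable and not uniruled. Let $W$ be a variety, $T$ a
smooth connected curve and $\Phi:W\times T\to X$ a morphism such that
some $\Phi_t$ is separable and dominant. Then for every $h\in\K[X]$ the
function $\Phi_t^*h$ does not depend on $t$.
\end{pr}

\begin{proof}
We can assume that $\K$ is uncountable and $W$ is smooth. Take $M$ and
$\Sigma$ from Proposition \ref{hull}, and let $\overline T$ be the
smooth completion of $T$. A subset of codimension two in
$W\times\overline T$ does not dominate $W$. So by Lemma \ref{lift},
after shrinking $W$, we can regard $\Phi$ as a morphism
$W\times\overline T\to M$.

Suppose that $\Phi_t^*h$ depends on $t$. Then $\Phi^*h$ has a pole
along $W\times\{t_0\}$ for some $t_0\in\overline T\setminus T$. This
divisor is mapped into the divisor of poles of $h$. Consequently the
differential of $\Phi$ in the direction of $W$ has rank less than $n$
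along $W\times\{t_0\}$, while its generic rank is $n$.

Let $f$ be the restriction of $\Phi$ to $\{w\}\times\overline T$ for a
very general $w\in W$. Taking the $n$-th exterior power of the
homomorphism $T_wW\otimes\OO_{\overline T}\to f^*T_M$ we obtain a
non-zero section of $\det f^*T_M$ which vanishes at $t_0$. Thus
$\deg f^*K_M<0$, although $f(\overline T)\not\subset\Sigma$. This is a
contradiction.
\end{proof}

\section{Invariant spaces of rational functions.}

If $X$ is not quasi-affine, then Proposition \ref{bounded} bounds only
the action of $\Aut(X)$ on functions. The automorphisms themselves need
not lie in an algebraic family, so Proposition \ref{rigid} is not
enough. Instead we use integration.

In the next two lemmas $F$ is $\C$ or a non-archimedean local field of
any characteristic, with its normalized absolute value. Let $Y$ be a
smooth projective geometrically irreducible variety of dimension $n$
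over $F$ with $Y(F)\ne\emptyset$. A non-zero rational $m$-canonical
form $\omega$ defines a measure $|\omega|^{1/m}$ on $Y(F)$. Proper
subvarieties have measure zero, so this construction commutes with
birational transformations defined over $F$.

Fix a very ample divisor $H$ such that $H-K_Y$ is generated by sections
$\tau_1,\dots,\tau_k$. Fix continuous norms on $\OO(H)$ and $\OO(K_Y)$
over $Y(F)$. The second norm defines a finite measure $\nu$ such that
$|\omega|^{1/m}=\|\omega\|^{1/m}\nu$.

\begin{lem}\label{alpha}
There are constants $\alpha,C_0>0$ and a finite cover of $Y(F)$ by
non-empty open compact sets $S$ such that
$$\int_S\Big(\frac{\|s\|}{\sup_S\|s\|}\Big)^{-\alpha/N}d\nu\le C_0$$
for every $S$, every $N\ge1$ and every non-zero $s\in H^0(Y,NH)$.
\end{lem}

\begin{proof}
The statement does not depend on the choice of norms. For $F=\C$ take
$S=Y(\C)$ and the Fubini--Study norm. The inequality is then Tian's
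estimate \cite[Proposition 2.1]{tia}: the integrals
$\int e^{-\alpha(u-\sup u)}d\nu$ are bounded, for some $\alpha>0$,
uniformly for all functions $u$ which are plurisubharmonic with respect
to the Fubini--Study form. We apply it to $u=\frac1N\log\|s\|$.

Let $F$ be non-archimedean with ring of integers $O$. For $y\in Y(F)$
choose sections $l_0,\dots,l_n$ of $H$ such that $l_0(y)\ne0$ and the
$x_i=l_i/l_0$ are local parameters at $y$. After rescaling, the $x_i$
identify a rigid analytic neighborhood of $y$ with the closed unit
polydisc. Let $S\cong O^n$ be its set of $F$-points. Finitely many such
sets cover $Y(F)$. On $S$ we can replace $\nu$ by the Haar measure of
mass one and $\|s\|$ by $|f|$, where $f=s/l_0^N$.

A disc in the polydisc parallel to a coordinate axis lies on an
irreducible curve of degree at most $H^n$. Hence the restriction $u$ of
$f$ to this disc either vanishes identically or has at most
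$e=N\cdot H^n$ zeros, counted with multiplicity over $\overline F$. In
the second case Weierstrass preparation gives
$$|u(x)|=\gamma\prod_j|x-a_j|\qquad(x\in O),$$
with at most $e$ factors, $|a_j|\le1$ and $\gamma\ge\sup_O|u|$.

The integrals $\int_O|x-a|^{-1/2}dx$, $a\in\overline F$, are bounded by
one constant $c$, because $|x-a|\ge|x-a'|$ for a point $a'\in O$
nearest to $a$. By H\"older's inequality
$\int_O(|u|/\gamma)^{-1/(2e)}dx\le c$. So for $0<\delta<1$ the set
where $|u|<\delta^e\sup_O|u|$ has measure at most $c\delta^{1/2}$. This
is also true for $u=0$.

Let $|f|$ attain its maximum on $S$ at $x^0$. Pass from $x^0$ to $x$ by
changing one coordinate at a time. By Fubini's theorem each step
multiplies $|f|$ by at least $\delta^e$, except for $x$ in a set of
measure at most $c\delta^{1/2}$. Therefore the set where
$|f|<\delta^{ne}\sup_S|f|$ has measure at most $nc\delta^{1/2}$. This
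proves the lemma with $\alpha=1/(4nH^n)$.
\end{proof}

In the next lemma it is essential that $C$ does not depend on $B$.

\begin{lem}\label{mass}
There is a constant $C$ with the following property. For every
effective divisor $B$ on $Y$ there is $\varepsilon(B)>0$ such that if
$\omega$ is a non-zero rational $m$-canonical form with
$$\dv\omega+lB\ge0\quad\text{for an integer }0\le l\le\varepsilon(B)m,$$
then the measure $|\omega|^{1/m}$ is finite, and for every measurable
set $U\subset Y(F)$
$$\int_U|\omega|^{1/m}\le C\,\nu(U)^{1/2}\int_{Y(F)}|\omega|^{1/m}.$$
\end{lem}

\begin{proof}
Choose $d\ge1$ and a non-zero $b\in H^0(Y,dH)$ with $\dv b\ge B$ and
$\|b\|\le1$. By Lemma \ref{alpha} some negative power of $\|b\|$ is
integrable. By dominated convergence we can choose
$\varepsilon(B)\le1/d$ so that
$$\int_{Y(F)}\|b\|^{-2\varepsilon(B)}d\nu\le2\nu(Y(F)).$$

Below the positive constants $c_i$ do not depend on $B$, $m$, $l$ and
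$\omega$. Put $N=m+dl\le2m$ and
$s_j=\omega\tau_j^mb^l\in H^0(Y,NH)$. The $\tau_j$ have no common zero,
so the density $\rho=\|\omega\|^{1/m}$ satisfies
$$c_1\max_j\|s_j\|^{1/m}\le\rho\le
c_2\|b\|^{-\varepsilon(B)}\max_j\|s_j\|^{1/m}.$$

Fix a set $S$ from Lemma \ref{alpha} and let
$\Theta=\max_j\sup_S\|s_j\|^{1/m}$. The upper bound gives
$\int_S\rho^2d\nu\le c_3\Theta^2$. For an index $j$ which realizes
$\Theta$ put $\psi=(\|s_j\|/\sup_S\|s_j\|)^{-\alpha/N}\ge1$. Since
$N\le2m$, the lower bound gives $\rho\ge c_1\Theta\psi^{-2/\alpha}$ on
$S$. By Lemma \ref{alpha} and Jensen's inequality,
$\int_S\rho\,d\nu\ge c_4\Theta$.

Summing over the sets $S$ we obtain
$\|\rho\|_{L^2}\le C\|\rho\|_{L^1}<\infty$. The lemma follows from the
Cauchy--Schwarz inequality.
\end{proof}

\begin{pr}\label{order}
Let $Y$ be a smooth projective variety over $\K$, of any
characteristic, with $K_Y$ pseudo-effective. If $g\in\Bir(Y)$ preserves
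a finite dimensional subspace $V\subset\K(Y)$, then $g^*|_V$ has finite
order.
\end{pr}

\begin{proof}
Suppose not. In positive characteristic unipotent matrices have finite
order. So, after replacing $g$ by a power, the Jordan form gives a
non-constant rational function $h$ for which one of the following
holds:

a) $g^*h=\lambda h$, where $\lambda\in\K^*$ is not a root of unity,

b) the characteristic is zero and $g^*h=h+1$.

\noindent In case b) the function $h$ is a quotient of two elements of
$V$.

Let $A$ be an effective ample divisor. Choose a finitely generated
field $F_0$ over which $Y$, $g$, $h$, $\lambda$, $A$ and some point of
$Y$ are defined. In case a), by \cite[Lemma 4.1]{tit}, we can embed
$F_0$ in a field $F$ as above so that $|\lambda|\ne1$. In case b) we
embed $F_0$ in $F=\C$. From now on we work over $F$ and ignore sets of
measure zero.

Let $U\subset Y(F)$ be the set where $|h|>R$ or $|h|<1/R$. Fix $R$ so
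large that $C\nu(U)^{1/2}<1/2$. In both cases there is a power $g^j$
which maps $Y(F)\setminus U$ into $U$. Put $B=A+(g^j)^*A$, where the
pull-back is taken on the domain of $g^j$.

For every rational $\varepsilon>0$ the divisor $K_Y+\varepsilon A$ is
big. Hence there is a non-zero rational $m$-canonical form $\omega$,
defined over $F_0$, with $\dv\omega+lA\ge0$ and
$0\le l\le\varepsilon(B)m$. Since $Y$ is smooth and $g^j$ is regular in
codimension one, the form $\omega'=(g^j)^*\omega$ satisfies
$\dv\omega'+l(g^j)^*A\ge0$. So Lemma \ref{mass} applies to both forms.
Their measures have the same total mass $I$, with $0<I<\infty$. But
$$I=\int_U|\omega'|^{1/m}+\int_{Y(F)\setminus U}|\omega'|^{1/m}
\le\int_U|\omega'|^{1/m}+\int_U|\omega|^{1/m}<I,$$
which is impossible.
\end{proof}

\begin{theo}\label{finite}
Let $X$ be a non-uniruled variety in characteristic zero and let
$V\subset\K(X)$ be a finite dimensional subspace. Then the stabilizer
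$G$ of $V$ in $\Bir(X)$ acts on $V$ through a finite group.
\end{theo}

\begin{proof}
Let $\pi:G\to GL(V)$ be the action. By Proposition \ref{order}, applied
to a smooth projective model, every element of $\pi(G)$ has finite
order. By Burnside's theorem it suffices to bound these orders.

Let $Z$ be a quasi-minimal model of $X$ \cite[Section 4]{ps}. This is a
normal projective $\mathbb Q$-factorial model on which every birational
transformation is an isomorphism in codimension one. Thus $G$ acts on
the finite dimensional space $N^1(Z)$ of numerical classes of divisors.
Let $G_0$ be the kernel of this action.

An element of $G_0$ takes ample divisors to ample divisors, so it is an
automorphism of $Z$. The automorphisms which preserve a given ample
class form an algebraic group. By Rosenlicht's theorem \cite{ros} this
group has no linear subgroup of positive dimension, since otherwise $Z$
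would be ruled. So it is complete, by Chevalley's theorem. The
stabilizer of $V$ in it is a closed subgroup which acts algebraically
on $V$, and therefore has finite image in $GL(V)$. Hence $\pi(G_0)$ is
finite, say of order $e$.

Choose a finitely generated subfield $F_0\subset\K$ over which $Z$, a
basis of $V$ and a set of divisors spanning $N^1(Z)$ are defined. The
group $\Aut(\K/F_0)$ acts on $G$ by conjugation and acts trivially on
$N^1(Z)$. So each conjugate of $g\in G$ lies in $gG_0$, and the matrix
$\pi(g)$ has at most $e$ conjugates. It follows that the eigenvalues of
$\pi(g)$ have degree at most $e\dim V$ over $F_0$. Only finitely many
roots of unity have bounded degree over a finitely generated field.
Since $\pi(g)$ is diagonalizable, its order is bounded.
\end{proof}

\section{Main Results.}

\begin{proof}[Proof of Theorem \ref{A}]
Assume that $X$ is not uniruled. The fraction field of $\K[X]$ is a
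subfield of $\K(X)$, so it is generated by finitely many regular
functions. Let $V$ be the span of their orbits under $\Aut(X)$. By
Proposition \ref{bounded} the space $V$ is finite dimensional. By
Theorem \ref{finite} a subgroup of finite index in $\Aut(X)$ acts
trivially on $V$, and hence on $\K[X]$.
\end{proof}

\begin{re}\label{charp}
Let the characteristic be arbitrary and let $X$ be any variety
birational to a smooth projective one. The same argument, with
Proposition \ref{order} in place of Theorem \ref{finite}, shows that if
some automorphism acts on $\K[X]$ with infinite order, then $X$ is
uniruled.
\end{re}

\begin{proof}[Proof of Theorem \ref{B}]
Assume that $X$ is not uniruled. Enlarging $X$ and shrinking $W$, we
can assume that $X$ is closed in $\K^N$ and $W$ is smooth. By
Proposition \ref{bounded} the coordinates of all separable dominant
morphisms $W\to X$ lie in a finite dimensional space $V\subset\K[W]$.

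The points of $V^N$ which map $W$ into $X$ form a closed set. The
separable dominant morphisms form an open subset of it. Indeed, this
subset is the union over $w\in W$ of the open sets on which $\phi(w)$
is a smooth point of $X$ and $d_w\phi$ has rank $n$. If it is infinite,
then it contains an irreducible curve. The normalization $T$ of this
curve gives a morphism $W\times T\to X$ with some coordinate depending
on $t$. This contradicts Proposition \ref{rigid}.
\end{proof}

Separability is necessary in Theorem \ref{B}, as the powers of the
Frobenius endomorphism of a variety over a finite field show.

\begin{proof}[Proof of Corollary \ref{Cor}]
In cases 1) and 2) the variety $X$ is uniformizable, and we apply
Theorem \ref{B} with $W=X$.

In case 3) let $F$ be the algebraic closure of $\K(X)^G$ in $\K(X)$.
After passing to a subgroup of finite index, $G$ acts trivially on $F$.
Let $X\dashrightarrow S$ be the rational map to an affine variety with
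function field $F$. Its domain is $G$-invariant, so $G$ acts on its
generic fiber. The reduced geometric generic fiber is a quasi-affine
variety over $\overline F$ of dimension at most three, and $G$ acts on
it faithfully. By case 1) it is uniruled. Hence so is $X$.
\end{proof}

Finally we show that the conclusion cannot be strengthened to
ruledness. We use a known Brauer class on Markoff surfaces (compare
\cite{lm}).

\begin{ex}\label{markov}
Let the characteristic be different from two and let $n\ge3$. Let $B$
be a product of $n-2$ punctured elliptic curves and put $F=\K(B)$.
Choose a regular function $m$ on the first factor such that both $m$
and $m-4$ have a simple zero. Then $[F(\sqrt m,\sqrt{m-4}):F]=4$. The
affine variety
$$X=\{x^2+y^2+z^2-xyz=m\}\subset B\times\K^3$$
has dimension $n$, and its automorphism $(x,y,z)\mapsto(y,yz-x,z)$ has
infinite order. We claim that $X$ is not ruled.

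The field $L=\K(X)$ is the function field over $F(z)$ of the conic
$$(2x-yz)^2-(z^2-4)y^2=4(m-z^2).$$
By Witt's theorem the kernel of $\Br F(z)\to\Br L$ is generated by the
quaternion class $\beta=(z^2-4,m-z^2)$. Put $\gamma=(z^2-4,m-4)$, and
let $v$ be a discrete valuation of $L$ trivial on $F$. If $v(z^2-4)$ is
even, then $\gamma_L$ is unramified at $v$. If it is odd, then it is
positive, so $\gamma_L$ has the same residue at $v$ as $\beta_L=0$.
Thus $\gamma_L$ is unramified. It does not come from $\Br F$, because
$\gamma$ is ramified at $z=2$ and $\gamma+\beta$ is ramified at
$z^2=m$. Hence $L$ is not a purely transcendental extension of $F$.

Suppose that $L=L_0(t)$ with $t$ transcendental over $L_0\supset\K$.
Maps from a line to an abelian variety are constant, so $F\subset L_0$.
Thus $L_0$ is the function field of a regular projective curve $\Gamma$
over $F$. The projective closure $S$ of the generic fiber of $X\to B$
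is a smooth cubic surface with an $F$-point at infinity, and it is
birational to $\Gamma\times\PP^1$. Both surfaces are regular, so
$H^1(\Gamma,\OO_\Gamma)=H^1(S,\OO_S)=0$. By the Lang--Nishimura lemma
$\Gamma$ has an $F$-point. Therefore $\Gamma\cong\PP^1_F$ and $L$ is
purely transcendental over $F$, a contradiction.
\end{ex}

\end{document}
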